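# The converse of Abel's theorem for nonlinear families of subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Abel-inverse theorem for every algebraic family of subvarieties that can move two points independently. The ambient variety, the codimension and the positive degree of the forms are arbitrary, and no linear system is needed. This extends Weimann's toric theorem, and corrects it in one case where it fails. We also show that a codimension-one web with algebraic leaves and an abelian relation involving all its foliations has algebraic first integrals. In particular, every analytic hexagonal web of circles has an algebraic polar curve.

## 1. Introduction

### 1.1. Known results

The Abel-inverse problem asks whether analytic germs carrying differential forms must be algebraic when the trace of the forms along a moving subvariety is rational. The best previous results known to me are the following.

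- For linear subspaces of $\mathbb P^n$, the case of zero trace is due to Lie, Darboux, Wirtinger, Saint-Donat and Griffiths [G]. Henkin and Passare [HP] treated rational traces. Collion [C] treated algebraic traces on curves.
- Fabre [F1, F2] treated complete intersections of fixed multidegree, and locally residual currents.
- Weimann [W, Theorem 4.1] considered hypersurface germs in a smooth complete toric variety, cut by the zero sets of sections of $L_1\oplus\dots\oplus L_{n-1}$. He assumed only that the trace is rational in the constant coefficients of the equations.

In all these results the moving subvariety is cut out by equations that vary independently in linear systems, and the proofs use this structure. We remove that assumption. We do not consider non-reduced germs, or the extension to larger non-compact domains studied in [HP, F2].

### 1.2. Setting

Let $X$ be a smooth complex algebraic variety, not necessarily complete or connected. Let $A$ be a smooth irreducible variety of dimension $m$, and put $K=\mathbb C(A)$. A *family of codimension* $k\ge1$ is a smooth locally closed subvariety $I\subset X\times A$ of pure codimension $k$ whose two projections are submersions. Its fibres are denoted by $C_a\subset X$ and $A_x\subset A$.

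The family is **separating** if $A_x$ and $A_{x'}$ meet transversally whenever $x\neq x'$. Equivalently, $T_aA$ surjects onto the sum of the normal spaces of $C_a$ at any two distinct points. Since $I$ is only locally closed, bad loci may be deleted first.

Fix $\alpha\in A$. Let $V_1,\dots,V_N$ be germs of $k$-dimensional complex submanifolds of $X$, transversal to $C_\alpha$ at distinct points. The points $p_j(a)=V_j\cap C_a$ define submersions $p_j:(A,\alpha)\to V_j$ whose fibres are open pieces of the $A_x$. Let $\phi_j\neq0$ be meromorphic $q$-forms on the $V_j$, where $1\le q\le k$, and put
$$\operatorname{Tr}\phi=\sum_{j=1}^N p_j^*\phi_j .$$

Fix also an algebraic submersion $\pi:A\to S$ whose fibres are transversal to every $A_x$. We allow $S$ to be a point. The trace is **rational along** $\pi$ if its coefficients lie in the field generated by $K$ and the pull-backs of meromorphic germs on $S$. It is **algebraic along** $\pi$ if they are algebraic over that field. Weimann's hypothesis is rationality along the map that forgets the constant coefficients.

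### 1.3. New results

**Theorem 1.** *Suppose that the family is separating and that $\operatorname{Tr}\phi$ is algebraic along $\pi$.*

1. *Each $V_j$ is contained in an algebraic subvariety of dimension $k$.*
2. *The coefficients of each $p_j^*\phi_j$ lie in a field obtained from a finite extension of $K$ by successively adjoining primitives of closed $1$-forms.*

Let $\widetilde V$ be the Zariski closure of $\bigcup V_j$. The *degree* $d_i$ of a component $Z_i$ of $\widetilde V$ is the number of points of $Z_i\cap C_a$ for general $a$.

**Theorem 2.** *Suppose that the family is separating and that $\operatorname{Tr}\phi$ is rational along $\pi$. Suppose that all the varieties $A_x$, $A_x\cap A_{x'}$ and $A_x\cap\pi^{-1}(s)$ are irreducible or empty.*

1. *We have $\sum d_i=N$. That is, $\widetilde V\cap C_a=\{p_1(a),\dots,p_N(a)\}$ for general $a$ near $\alpha$.*
2. *If $d_i\ge2$, there is a rational form on $Z_i$ that restricts to $\phi_j$ on every $V_j\subset Z_i$.*
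3. *If at most two components have degree one, the same holds on every component.*

Conversely, if $\sum d_i=N$ and $\phi$ is rational on $\widetilde V$, then $\operatorname{Tr}\phi$ is Galois invariant, hence rational.

**Corollary 3 (toric case).** *Let $L_1,\dots,L_k$ be globally generated line bundles on a smooth complete toric variety. Assume Weimann's condition: in some chart $U_\sigma\simeq\mathbb C^n$, each $H^0(L_i)$ contains the affine functions. Let the germs $V_j$ lie in $U_\sigma$, and suppose that $\operatorname{Tr}\phi$ is rational in the constant coefficients.*

*Then the $V_j$ lie on an algebraic $\widetilde V$ with $\widetilde V\cdot L_1\cdots L_k=N$, and $\phi$ is rational on every component $Z$ with $Z\cdot L_1\cdots L_k\ge2$. It is rational on the remaining components if there are at most two of them, or if $q=k$ and $\operatorname{Tr}\phi$ is rational in all the coefficients.*

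Theorems 1 and 2 also apply to non-split vector bundles $E$. Take for $A$ any finite-dimensional space of sections that surjects onto $E_x\oplus E_{x'}$ for $x\ne x'$, for $I$ the set of transversal zeros, and for $S$ a point. The next application involves no bundle at all.

**Corollary 4.** *Let $C\subset\mathbb C^n$ be any irreducible subvariety of codimension $k$ and degree at least $2$. Take traces along its affine images $gC+b$. The following are equivalent:*

- *$\operatorname{Tr}\phi$ is rational in $b$;*
- *the $V_j$ lie on a $k$-dimensional algebraic variety $\widetilde V$ with $\deg\widetilde V\cdot\deg C=N$, and $\phi$ is rational on $\widetilde V$.*

In codimension one, algebraicity needs no hypothesis on the family.

**Theorem 5.** *Let $u_1,\dots,u_N$ be nonconstant holomorphic germs on $A$, with $du_i\wedge du_j\not\equiv0$ for $i\ne j$. Suppose that their level sets are contained in algebraic hypersurfaces. If $\sum du_j$ has algebraic coefficients, for instance if it vanishes, then each foliation $du_j=0$ has a nonconstant algebraic first integral.*

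**Corollary 6.** *In a real-analytic hexagonal $3$-web of circles, each of the three families lies on an algebraic curve in the space $\mathbb P^3$ of circles.*

Classifying these webs is the Blaschke–Bol problem [BB, p. 31]. Agafonov [A] observes that in all known examples this "polar curve" is algebraic. Corollary 6 shows that it always is.

Fazoli and Pereira [FP] recently proved that abelian relations of codimension-one webs on projective manifolds are Liouvillian. This is related to Theorem 1(2), but their webs are given by algebraic differential equations from the start.

### 1.4. Sharpness, and a correction to [W]

*Separation cannot be dropped.* Pull back the lines of $\mathbb P^2$ to a double cover. Let $V_1$ be an arbitrary transversal germ, and let $V_2$ be its image under the involution, carrying the opposite form. The trace vanishes.

*Components of degree one are a real exception.* Consider the lines $y=ax+b$ near $y=1$, and let $V_j\subset\{y=jx\}$ for $j=1,2,3$. Put
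$$z=1/x,\qquad (c_1,c_2,c_3)=(1,-2,1),\qquad \phi_j=c_j\,d(z\log z).$$
Then $z(p_j)=(j-a)/b$ and $\sum c_j(j-a)=0$. Hence
$$\operatorname{Tr}\phi=d\Big(\frac1b\sum_{j}c_j(j-a)\log(j-a)\Big).$$
This is rational in $b$, but the $\phi_j$ are not rational. So the assertion about $\phi$ in [W, Theorem 4.1] is false as stated, and "at most two" is optimal in Theorem 2 and Corollary 3.

For general families, even zero trace does not remove the exception. Take $A=M_{0,5}$, let $X$ be five disjoint lines, and let $I$ be the union of the graphs of the five cross-ratios. The five-term relation of the dilogarithm gives non-algebraic forms with zero trace.

## 2. Fields of first integrals

Choose $a_1,\dots,a_m\in K$ that are local coordinates at $\alpha$, and put $\partial_i=\partial/\partial a_i$. Let $\mathcal M$ be the field of meromorphic germs at $\alpha$. Embed it in a large saturated differentially closed field $(\mathcal U,\partial_1,\dots,\partial_m)$, with field of constants $\mathcal C$.

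Bars denote algebraic closures in $\mathcal U$, and $K\langle b\rangle$ is the differential field generated by $b$. "Free" means algebraically independent. Forms are written in the basis $da_i$, with coefficients in $\mathcal U$.

We repeatedly use a standard fact [K, Ch. II]. Given any set of derivations of a field, a subfield stable under them is linearly disjoint from their field of constants over its own constants.

For a finite tuple $p$ in $\mathcal U$, put
$$\nu_p=\sum_i\mathcal U\,dp_i,\qquad M_p=\{f\in\mathcal U: df\in\nu_p\},\qquad H_p=\overline{KM_p}.$$
The field $M_p$ is algebraically closed and contains $\mathcal C(p)$. Call $p$ **admissible** if
$$\operatorname{trdeg}K(p)/\mathbb C(p)\le m-\dim\nu_p .$$
For a holomorphic map, this says that its general fibres are algebraic.

**Lemma 7.** *Let $p$ be admissible. Then $\nu_p$ has a basis with coefficients in $K(p)$. Let $Q\supset K(p)$ be a differential subfield of $\mathcal U$. Then $K(M_p\cap Q)$ is a differential field, and it is stable under every $K$-derivation $\eta:Q\to Q$ that commutes with the $\partial_i$. In particular, $H_p$ is a differential field.*

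*Proof.* Choose entries $u_1,\dots,u_k$ of $p$ whose differentials form a basis of $\nu_p$. For $f\in M_p\cap Q$ write $df=\sum_s D_sf\,du_s$, with $D_sf\in Q$. From $\sum_s d(D_sf)\wedge du_s=0$ we get $d(D_sf)\wedge du_1\wedge\dots\wedge du_k=0$. Hence $D_sf\in M_p\cap Q$.

By admissibility and the Jacobian criterion, there are polynomials $F_1,\dots,F_k$ over $\mathbb C$ such that $F(p,a)=0$ and $\partial F/\partial a$ has rank $k$ at $(p,a)$. Differentiation gives
$$\frac{\partial F}{\partial a}\,da=-J\,du,\qquad J_{ls}=\sum_i\frac{\partial F_l}{\partial p_i}D_sp_i\in K(M_p\cap Q).\tag{1}$$
So $J$ is invertible, the rows of $\partial F/\partial a$ span $\nu_p$, and the $du_s$ have coefficients in $K(M_p\cap Q)$. This proves the first two assertions.

Put $\eta'f=\eta f-\sum_s D_sf\cdot\eta u_s$. Since $\eta$ commutes with $d$,
$$d(\eta'f)=\sum_s\eta(D_sf)\,du_s-\sum_s\eta u_s\,d(D_sf)\in\nu_p .$$
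Thus $\eta'f\in M_p\cap Q$. Applying $\eta$ to $F(p,a)=0$ gives $J\,\eta u=-(\partial F/\partial p)\,\eta'p$. Hence the $\eta u_s$, and then all the $\eta f$, lie in $K(M_p\cap Q)$. ∎

**Lemma 8.** *Let $p,p'$ be admissible, with $\nu_p\cap\nu_{p'}=0$. Put $k=\dim\nu_p$ and $k'=\dim\nu_{p'}$.*

1. *For every differential field $Q\supset K(p)$, the fields $M_p\cap Q$ and $M_{p'}$ are linearly disjoint over $Q\cap\mathcal C$.*
2. *The transcendence degree of $KM_pM_{p'}$ over $M_pM_{p'}$ is $m-k-k'$.*
3. *If $K\subset L\subset H_p$ and $L$ is a differential field with constants $\mathbb C$, then $L$ is free from $H_{p'}$ over $K$.*

*Proof.* Choose $u,u'$ as in Lemma 7. Complete $du,du'$ to a basis by $dw$, where $w$ is a subtuple of $a$. Let $D,D',D''$ be the dual derivations of $\mathcal U$.

The $D_s$ kill $M_{p'}$ and preserve $M_p\cap Q$, in which their constants are $Q\cap\mathcal C$. This proves (1).

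The $D''_s$ kill $M_pM_{p'}$, so $w$ is algebraically independent over that field. The Jacobian of $(F,F',w)$ with respect to $a$ is invertible, so $a$ is algebraic over $\mathbb C(p,p',w)$. This proves (2). Taking $p'$ empty shows that the inequality defining admissibility is an equality.

Take finite tuples $b\supset p$ in $M_p$ and $b'\supset p'$ in $M_{p'}$, of transcendence degrees $t,t'$ over $\mathcal C$. We have $\operatorname{trdeg}K\mathcal C/\mathcal C=m$. By the preceding paragraphs, the transcendence degrees of $b$, $b'$ and $(b,b')$ over $K\mathcal C$ are
$$t-k,\qquad t'-k',\qquad t+t'-k-k'.$$
So $H_p$ and $H_{p'}$ are free over $K\mathcal C$. Since $L$ has constants $\mathbb C$, it is free from $K\mathcal C$ over $K$. Transitivity gives (3). ∎

Call $b$ *finite-dimensional* if $\operatorname{trdeg}K\langle b\rangle/K<\infty$. The next lemma is a version of Abel's elimination method.

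We use characteristic varieties of finitely generated modules over the ring $\mathcal F[\partial_1,\dots,\partial_m]$, where $\mathcal F$ is an algebraically closed differential field. They decrease on passing to submodules, and that of a sum is the union of those of the summands. A module whose characteristic variety is contained in $\{0\}\subset\mathcal F^m$ is finite-dimensional over $\mathcal F$.

**Lemma 9.** *Let $p_0,\dots,p_N$ be admissible tuples with $\nu_{p_i}\cap\nu_{p_j}=0$ for $i\ne j$. Let $y_j$ be vectors with entries in $H_{p_j}$ such that $\sum y_j=0$. Then every $y_j$ is finite-dimensional.*

*Proof.* Let $\delta:\mathcal U\to\Omega_{\mathcal U/K}$ be the universal derivation. The rule $\partial_i(f\,\delta g)=\partial_if\,\delta g+f\,\delta\partial_ig$ makes $\Omega_{\mathcal U/K}$ a module over $\mathcal D=\mathcal U[\partial]$.

Choose a finite tuple $b_j\supset p_j$ in $M_{p_j}$ such that $y_j$ is algebraic over $K(b_j)$. Put $E_j=\mathcal D\,\delta b_j$. By Lemma 7, the annihilator of $\nu_{p_j}$ is spanned by derivations $\theta=\sum\theta_i\partial_i$ with $\theta_i\in K(p_j)$. For $f\in b_j$ we have $\theta f=0$, so
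$$\theta\,\delta f=-\sum_i\partial_if\,\delta\theta_i\in\operatorname{span}_{\mathcal U}\delta b_j .$$
Therefore $\operatorname{Char}E_j\subset\nu_{p_j}$.

The module $\mathcal D\,\delta y_j$ lies in $E_j\cap\sum_{i\ne j}E_i$, so its characteristic variety is contained in $\{0\}$. Its dimension over $\mathcal U$ is therefore finite. That dimension equals $\operatorname{trdeg}K\langle y_j\rangle/K$. ∎

## 3. Independence of conjugates

We use the model theory of $\mathcal U$, with the terminology of [P]. Here $\operatorname{acl}(B)$ is the algebraic closure of the differential field generated by $B$, and independence is freeness of differential fields. Finite-dimensional types have finite $U$-rank. We need the following known facts about such types, over algebraically closed bases.

- **(M1)** A nonalgebraic type $\operatorname{tp}(b/B)$ is nonorthogonal to some minimal type $\mathfrak r$. Moreover, some $e\in\operatorname{acl}(Bb)\setminus B$ has type internal to the family of $B$-conjugates of $\mathfrak r$ [P, 2.5.1 and 7.4.6].
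- **(M2)** Suppose that $b\in\operatorname{acl}(Be)$ for every $e\in\operatorname{acl}(Bb)\setminus B$. Then either $\operatorname{tp}(b/B)$ is almost internal to a minimal type that is not locally modular, or $b$ is interalgebraic over $B$ with independent realizations of a locally modular minimal type over $B$ [MP, Proposition 2.3].
- **(M3)** A minimal type that is not locally modular is nonorthogonal to $\mathcal C$ ([PZ]; see [L2] for several derivations).
- **(M4)** A nontrivial locally modular minimal type is nonorthogonal to the generic type of a connected commutative definable group of $U$-rank one (Hrushovski). In a product of such groups, every stationary type is the generic type of a coset of a connected definable subgroup (Hrushovski–Pillay). See [P, Chs. 4 and 5].
- **(M5)** A connected finite-dimensional definable group is definably isomorphic to the Zariski dense group of sharp points of a connected algebraic $D$-group $\mathbf G$ ([Bu]; [L1, Theorem 4.6]). In the commutative case, this is the kernel of a homomorphism $\mathbf G(\mathcal U)\to\operatorname{Lie}(\mathbf G)^m$. That homomorphism is $\mathcal C$-linear if $\mathbf G$ is a vector group.

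Call $p$ **separated** if $\nu_p\cap\nu_{p'}=0$ for every conjugate $p'\ne p$ of $p$ under $\operatorname{Aut}(\mathcal U/\overline K)$.

The next proof follows the strategy of Freitag, Jaoui and Moosa [FJM] for types whose distinct realizations are pairwise independent. In general, that property does not imply full independence. Steps 2 and 3 exclude the possible exceptions.

**Proposition 10.** *Let $p$ be an admissible, separated, finite-dimensional tuple in $\overline{\mathcal M}$ that is not algebraic over $K$. Then $\mathfrak p=\operatorname{tp}(p/\overline K)$ is minimal, and any set of distinct realizations of $\mathfrak p$ is independent over $\overline K$.*

*Proof.* **Step 1: pairs.** Let $p'\ne p$ realize $\mathfrak p$. It is admissible, and $\overline K\langle p'\rangle$ has constants $\mathbb C$. By Lemma 8,
$$\overline K\langle p'\rangle\ \text{ is free from }\ H_p\supset\operatorname{acl}(\overline Kp)\ \text{ over }\overline K.\tag{2}$$
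So distinct realizations are pairwise independent, and $p$ is the only realization in $H_p$.

Let $e\in\operatorname{acl}(\overline Kp)$, and suppose that $p\notin\operatorname{acl}(\overline Ke)$. Then $p$ has a conjugate $p'\neq p$ over $\overline Ke$, so
$$e\in\operatorname{acl}(\overline Kp)\cap\operatorname{acl}(\overline Kp')=\overline K.$$
Hence (M2) applies. In its second case the tuple must have length one, by what we just proved. Using (M3), we conclude that $\mathfrak p$ is either almost internal to $\mathcal C$, or minimal and locally modular.

**Step 2: $\mathfrak p$ is not almost internal to $\mathcal C$.** Suppose that it is. Then there are a small algebraically closed differential field $B\supset\overline K$, independent from $p$, and constants $c_1,\dots,c_l$ algebraically independent over $B$, such that $p$ lies in $Q=\overline{B(c)}$.

The $B$-derivations $\eta_i=\partial/\partial c_i$ of $Q$ commute with the $\partial_j$, and their field of constants is $B$. By Lemma 7, they preserve
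$$T=\overline{K(M_p\cap Q)}\subset H_p .$$
Thus $T$ and $B$ are linearly disjoint over $T_0=T\cap B$. Since $T$ contains $p$ and $c$, it follows that $p$ is algebraic over $T_0(c)$.

Choose constants $c'_1,\dots,c'_l$ algebraically independent over $Q$. A $B$-isomorphism $Q\to\overline{B(c')}$ sending $c$ to $c'$ is differential. It sends $p$ to a realization $p'\ne p$ that is algebraic over $T_0(c')\subset H_p$. This contradicts (2).

**Step 3: $\mathfrak p$ is trivial.** Suppose not. By (M4), there are an algebraically closed $B\supset\overline K$ independent from $p$, a group $\Gamma$ as in (M4) defined over $B$, and a generic $g\in\Gamma$ interalgebraic with $p$ over $B$.

Apply (M5). If $\mathbf G$ were a vector group, then $\Gamma$ would be a $\mathcal C$-vector space, contradicting local modularity. Hence $\mathbf G$ has infinitely many torsion points, and finitely many of each order. They all lie in $\Gamma$, because $\operatorname{Lie}(\mathbf G)^m$ is torsion-free. So the torsion of $\Gamma$ is infinite and is contained in $\Gamma(B)$.

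Take a conjugate $(B',\Gamma',g')$ of $(B,\Gamma,g)$ over $\operatorname{acl}(\overline Kp)$, with $B'$ independent from $B$ over $\overline Kp$. Then $p$ is independent from $B''=\operatorname{acl}(BB')$ over $\overline K$. Over $B''$, the elements $g,g'$ are generic and interalgebraic. By (M4), $(g,g')$ is generic in a coset of a connected subgroup $\Sigma\subset\Gamma\times\Gamma'$. Both projections of $\Sigma$ are surjective with finite kernel.

Let $\tau\in\Gamma$ be torsion, and choose $(\tau,\tau')\in\Sigma$. Then $\tau'$ is torsion, so it lies in $\Gamma'(B')$. The pair $(g+\tau,g'+\tau')$ is generic in the same coset. Some automorphism over $B''$ therefore sends $(g,g')$ to this pair. It sends $p$ to a realization of $\mathfrak p$ lying in
$$\operatorname{acl}(Bp)\cap\operatorname{acl}(B'p)=\operatorname{acl}(\overline Kp).$$
By (2), it fixes $p$. So the infinitely many points $g+\tau$ are all conjugate over $Bp$. This contradicts $g\in\operatorname{acl}(Bp)$.

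For a trivial minimal type, pairwise independence implies independence. Step 1 now finishes the proof. ∎

**Lemma 11.** *Let $\mathfrak p$ be as in Proposition 10. Let $B\supset\overline K$ be small, and let $b$ be finite-dimensional. Every realization of $\mathfrak p$ in $\operatorname{acl}(Bb)$ lies in $\operatorname{acl}(B)$ or in $\operatorname{acl}(\overline Kb)$.*

*Proof.* (a) *Distinct realizations outside $\operatorname{acl}(B)$ are independent over $B$.* Take a finite tuple of them, and a Morley sequence in its type over $\operatorname{acl}(B)$. All entries of the sequence are distinct, so the sequence is independent over $\overline K$. Hence that type does not fork over $\overline K$, which gives (a).

(b) *Let $B_0\supset\overline K$ be algebraically closed. If $\operatorname{tp}(b/B_0)$ is nonorthogonal to $\mathfrak p$, then $\operatorname{acl}(B_0b)\setminus B_0$ contains a realization of $\mathfrak p$.*

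Indeed, there are $B_1\supset B_0$, independent from $b$ over $B_0$, and a realization $e_1\in\operatorname{acl}(B_1b)\setminus\operatorname{acl}(B_1)$. Suppose that $e_1\notin\operatorname{acl}(B_0b)$. Take independent copies $(B_i,e_i)_{i\geq1}$ over $\operatorname{acl}(B_0b)$. The $e_i$ are distinct. Also $b,B_1,B_2,\dots$ are independent over $B_0$, so no $e_i$ is algebraic over $B_\infty=\bigcup B_i$. By (a), the $e_i$ are independent over $B_\infty$. They all lie in $\operatorname{acl}(B_\infty b)$, which contradicts the finite dimension of $b$.

(c) Let $\overline K\subset B_0\subset B$ be algebraically closed, and let $p'\in\operatorname{acl}(Bb)\setminus B$ realize $\mathfrak p$. We show that $p'\in\operatorname{acl}(B_0b)$, by induction on $\operatorname{trdeg}B_0\langle b\rangle/B_0$. The case $B_0=\overline K$ is the lemma.

Since $p'\notin B$, the type $\operatorname{tp}(b/B_0)$ is nonalgebraic. Choose $\mathfrak r$ and $e$ for it as in (M1).

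- If $\mathfrak r$ is orthogonal to $\mathfrak p$, then so are its $B_0$-conjugates. Hence $p'\notin\operatorname{acl}(Be)$.
- Otherwise $\operatorname{tp}(b/B_0)$ is nonorthogonal to $\mathfrak p$. Replace $e$ by the realization given by (b). If $e=p'$, we are done. If not, (a) gives $p'\notin\operatorname{acl}(Be)$.

In both remaining cases, apply the induction hypothesis to $\operatorname{acl}(B_0e)\subset\operatorname{acl}(Be)$. ∎

## 4. Algebraicity

A $q$-form is *basic for $p$* if it is an $M_p$-linear combination of the forms $du_{s_1}\wedge\dots\wedge du_{s_q}$, with $u$ as in Lemma 7. If $p$ is admissible, its coefficients lie in $KM_p$. For $q\geq1$,
$$\nu_p\cap\nu_{p'}=0\quad\Longrightarrow\quad\textstyle\bigwedge^q\nu_p\cap\bigwedge^q\nu_{p'}=0.\tag{3}$$

**Proposition 12.** *Let $p_0,\dots,p_N$ be admissible tuples in $\overline{\mathcal M}$ with $\nu_{p_i}\cap\nu_{p_j}=0$ for $i\neq j$. Suppose that $p_1,\dots,p_N$ are separated. Let*
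$$\omega_0+\omega_1+\dots+\omega_N=0$$
*be a relation between $q$-forms, $q\ge1$. Suppose that $\omega_0$ has coefficients in $H_{p_0}$, and that $\omega_j$ is nonzero and basic for $p_j$ when $j\ge1$. Then $p_1,\dots,p_N$ are algebraic over $K$.*

*Proof.* Identify forms with their tuples of coefficients. By Lemma 9, all the $\omega_j$ are finite-dimensional. By (3) and separation, an automorphism fixing $\overline K$ and $\omega_1$ fixes $p_1$. Thus $p_1\in\operatorname{acl}(\overline K\omega_1)$. In particular $p_1$ is finite-dimensional, and
$$p_1\in\operatorname{acl}(\overline K\,\omega_0\,\omega_2\cdots\omega_N).$$

Suppose that $p_1$ is not algebraic over $K$. Proposition 10 and repeated use of Lemma 11 give $p_1\in\operatorname{acl}(\overline K\omega_j)\subset H_{p_j}$ for some $j\ne1$. This contradicts Lemma 8(3). The same argument applies to $p_2,\dots,p_N$. ∎

**Proof of Theorem 1(1).** Let $\mathbf a\in A(K)$ be the generic point. Using affine charts, regard $p_1,\dots,p_N$ and $p_0=\pi(\mathbf a)$ as tuples in $\mathcal M$.

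For $j\geq1$ we have $\mathbf a\in A_{p_j}$, and $\nu_{p_j}$ is the conormal space of $A_{p_j}$ at $\mathbf a$. The same holds for all conjugates of $p_j$ over $K$. It also holds for $p_0$ if we put $A_{p_0}=\pi^{-1}(p_0)$. So all these tuples are admissible.

The transversality assumptions persist under extension of scalars to $\mathcal U$. Hence any two distinct tuples among these have $\nu_p\cap\nu_{p'}=0$. Proposition 12 therefore applies with $\omega_j=p_j^*\phi_j$ and $\omega_0=-\operatorname{Tr}\phi$.

Thus $K(p_j)$ has transcendence degree $m$ over $\mathbb C$, and $m-k$ over $\mathbb C(p_j)$. So the Zariski closure of $V_j$ has dimension $k$. ∎

**Proof of Theorem 5.** Move $\alpha$ so that all the $du_j$ are nonzero there. Let $u=u_j$, and complete it to local coordinates $(u,w)$.

For some $d$, uncountably many leaves $\{u=t\}$ satisfy a nonzero polynomial equation in $a$ of degree at most $d$. Expand the monomials of degree at most $d$ as $a^\beta=\sum_\gamma c_{\beta\gamma}(u)w^\gamma$. The maximal minors of $(c_{\beta\gamma})$ have uncountably many zeros, so they vanish identically. Hence $a$ is algebraically dependent over the field of meromorphic functions of $u$.

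On the other hand, $\operatorname{trdeg}KM_u/M_u\ge m-1$, because $m-1$ independent combinations of the $\partial_i$ kill $M_u$. So the ideal of $a$ over $M_u$ is principal. Let $F$ be its generator with leading coefficient $1$ for a fixed monomial order, and let $p$ be the tuple of its coefficients.

Since $F$ divides a polynomial over $\mathcal M$, the tuple $p$ lies in $\overline{\mathcal M}$. It is nonconstant, so $\nu_p=\mathcal U\,du$ and $p$ is admissible. If a conjugate $p'$ has $\nu_{p'}\cap\nu_p\ne0$, then $M_{p'}=M_p$, and $p'=p$ by uniqueness of $F$. So $p$ is separated.

Apply Proposition 12 with $\omega_j=du_j$ and $p_0$ empty. Any nonconstant entry of $p$ is then an algebraic first integral. ∎

**Proof of Corollary 6.** Hexagonality gives analytic first integrals with $u_1+u_2+u_3=0$. The leaves of $u_j$ have equations $c_j(u_j)\cdot(x^2+y^2,x,y,1)=0$ with $c_j$ analytic. These identities persist after complexification. The equation of a circle or a line is irreducible, so after normalization it is the polynomial $F$ above. Since $p$ is algebraic over $K$ and admissible, $\operatorname{trdeg}\mathbb C(p)/\mathbb C=1$. So $[c_j]$ lies on an algebraic curve. ∎

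## 5. The forms

Keep the notation of the proof of Theorem 1(1). Let $P\subset X(\overline K)$ be the finite set of all conjugates of $p_1,\dots,p_N$ over $K$, and put $P^+=P\cup\{p_0\}$.

### 5.1. Proof of Theorem 1(2)

Put $\mathcal F=H_{p_0}$, and regard $\mathcal U$ as an $\mathcal F[\partial]$-module. For $j\ge1$, the space $\nu_{p_j}$ is now defined over $\overline K$. Each $f\in M_{p_j}$ is killed by its annihilator, so $\operatorname{Char}(\mathcal F[\partial]f)\subset\nu_{p_j}$.

The coefficients of $\omega_j$ are $\overline K$-linear combinations of such $f$, and those of $\omega_0$ lie in $\mathcal F$. As in Lemma 9, the coefficients of $\omega_j$ and their derivatives therefore span a finite-dimensional space over $\mathcal F$.

By Lemma 8(3), $\overline K\langle\omega_j\rangle$ and $\mathcal F$ are free over $\overline K$, hence linearly disjoint over it. So the span is finite-dimensional over $\overline K$. The derivatives of a basis involve only a finite extension of $K$, so the span over $K$ is finite-dimensional too.

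Consequently there is a Picard–Vessiot extension $Q\subset\mathcal U$ of $K$ containing the coordinates of $P$ and the coefficients of all the $\omega_j$. Let $G$ be its Galois group [K, Ch. VI]. The identity component $G^0$ has fixed field $K'=Q\cap\overline K$.

Consider the tuple $\omega=(\omega_p)_{p\in P^+}$, where $\omega_{p_j}=\omega_j$ and the other components are zero. Let $G$ act on such tuples by $(gr)_{gp}=g(r_p)$. Let $R$ be the $\mathbb C$-span of $G\omega$. It is a finite-dimensional algebraic representation, and **the components of every $r\in R$ sum to zero.**

Let $R_p$ be the projection of $R$ to the component $p$. For $p\in P$, it consists of forms basic for $p$, with coefficients in $K(M_p\cap Q)$. The forms in $R_{p_0}$ have coefficients in $H_{p_0}$.

Let $Q_p\subset H_p$ be the differential field generated over $K'$ by the coefficients of $R_p$. It is stable under $G^0$. Lemma 8(3) gives $Q_p\cap Q_{p'}=K'$ for $p\ne p'$. By the Galois correspondence, $G^0$ is the product of its kernels on $R_p$ and $R_{p'}$. In other words:

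**(T0)** *For distinct $p,p'\in P^+$ and $g\in G^0$, some $h\in G^0$ acts as $g$ on $R_p$ and trivially on $R_{p'}$.*

Fix $p$ and $g$, and choose such an element $h_{p'}$ for each $p'\ne p$. The operator $\prod_{p'\ne p}(h_{p'}-1)$ kills every component of $r\in R$ other than $r_p$. Since the components sum to zero, it kills $r_p$ too. Hence $(g-1)^{|P|}=0$ on $R_p$. (This is a linear form of the commutator argument in the Goursat–Ribet lemma.)

So $Q_p/K'$ is a Picard–Vessiot extension with unipotent Galois group. Such an extension is a tower of adjunctions of primitives. ∎

### 5.2. Proof of Theorem 2

Now the forms in $R_{p_0}$ have coefficients in $KM_{p_0}$.

The map $I\cap(Z_i\times A)\to Z_i$ is smooth, with irreducible or empty fibres. Its source is therefore irreducible of dimension $m$, and it dominates $A$. Hence
$$P_i=\{p\in Z_i(\overline K):(p,\mathbf a)\in I\}$$
is a single $G$-orbit of size $d_i$, and $P=\bigsqcup_{i\ge1}P_i$. Put $P_0=\{p_0\}$ and $d_0=1$. Let $G_p$ be the stabilizer of $p$. Then
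$$R\subset\bigoplus_{i\geq0} W_i,\qquad W_i=\bigoplus_{p\in P_i}R_p=\operatorname{Ind}_{G_p}^GR_p .$$

**Step 1: two points can be moved independently.** We prove the following.

**(T)** *Let $p\in P$, $p'\in P^+$ and $g\in G$, with $p'\notin\{p,gp\}$. Then some $h\in G$ agrees with $g$ on $M_p\cap Q$ and fixes $Q\cap KM_{p'}$ pointwise.*

Put $L=M_p\cap Q$. By Lemma 8(1), $g|_L$ and the identity of $M_{p'}$ combine to an isomorphism $LM_{p'}\to g(L)M_{p'}$. It carries $A_p\cap A_{p'}$ to $A_{gp}\cap A_{p'}$.

These varieties are geometrically irreducible by hypothesis. By Lemma 8(2), $\mathbf a$ is a generic point of each over the corresponding field. So the isomorphism extends to $KLM_{p'}$ and fixes $K$.

This extension is differential, because it is so on the differential subfields $KL$ and $KM_{p'}$. Its restriction to $KL\cdot(Q\cap KM_{p'})$ takes values in $Q$, and therefore extends to some $h\in G$. This proves (T).

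It follows that $G$ is transitive on the pairs $(p,p')\in P_i\times P_{i'}$ with $p\ne p'$. For such a pair, $G_p\cap G_{p'}$ surjects onto the product of the images of $G_p$ in $GL(R_p)$ and of $G_{p'}$ in $GL(R_{p'})$. (When $p'=p_0$, use (T) together with the same statement for $g^{-1}$ to obtain the elements of the form $(1,g)$.)

**Step 2: the composition factors of the $W_i$.** Choose one base point in each orbit. Let $\sigma,\sigma'$ be composition factors of $R_p,R_{p'}$ at the base points of $P_i,P_{i'}$. Since $G^0$ is normal and acts unipotently, it acts trivially on $\sigma$ and $\sigma'$. So the induced representations are semisimple. Mackey's formula and Step 1 give
$$\dim\operatorname{Hom}_G(\operatorname{Ind}\sigma,\operatorname{Ind}\sigma')=\varepsilon_1+\varepsilon_2,$$
where:

- $\varepsilon_1=1$ if $i=i'$ and $\sigma\simeq\sigma'$, and $\varepsilon_1=0$ otherwise;
- $\varepsilon_2=1$ if $\sigma,\sigma'$ are both trivial and $P_i\times P_{i'}$ contains a pair of distinct points, and $\varepsilon_2=0$ otherwise.

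Hence $\operatorname{Ind}\sigma$ is irreducible and nontrivial when $\sigma$ is nontrivial. For $d_i\ge2$ we have $\operatorname{Ind}\mathbf 1=\mathbf 1\oplus\mathrm{St}_i$, where the sum-zero representation $\mathrm{St}_i$ is irreducible and nontrivial. These nontrivial representations are pairwise non-isomorphic. In particular, different $W_i$ have no nontrivial composition factor in common.

**Step 3.** *Let $R'\subset R$ be a submodule whose composition factors are all trivial. If $d_i\ge2$, then $G$ acts trivially on the image of $R'$ in $W_i$.*

The image of $G$ in $GL(R')$ is unipotent, hence connected, hence equal to the image of $G^0$. So the kernel of $R'\to R_p$ is $G$-stable, and it is the same for all $p\in P_i$.

Take distinct $p,p'\in P_i$ and $g\in G^0$, and choose $h$ by (T0). For $r\in R'$, the $p'$-component of $hr-r$ vanishes. So its $p$-component vanishes too, which means that $gr_p=r_p$. This proves the claim.

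**Step 4.** *All composition factors of $R$ are trivial.*

Suppose not, and let $R'$ be a minimal submodule having a nontrivial factor. It has a unique maximal submodule $R''$. The factors of $R''$ are trivial, and $R'/R''$ is nontrivial. Every nonzero quotient of $R'$ has $R'/R''$ as a factor. By Step 2, $R'$ is therefore contained in a single $W_i$. Since components sum to zero, $d_i\ge2$.

By Step 3, $R''\subset W_i^G$. Take $p,p',g,h$ as in Step 3, and let $r\in R'$. Since $G^0$ acts trivially on $R'/R''$, the vector $hr-r$ is $G$-invariant. Its $p'$-component vanishes, so it is zero. Thus $gr_p=r_p$, and $G^0$ acts trivially on $R'$.

So $R'$ is semisimple, and hence irreducible. Its projection $R'_p$ is a semisimple $G_p$-module, and $R'\subset\operatorname{Ind}R'_p$. By Step 2, $R'$ is either $\operatorname{Ind}\sigma$ for a submodule $\sigma\subset R'_p$, or the copy of $\mathrm{St}_i$ induced from an invariant line in $R'_p$.

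In both cases $R'$ contains a nonzero vector with at most two nonzero components. These sum to zero, contradicting (3).

**Step 5: conclusion.** Let $d_i\ge2$. By Steps 3 and 4, $\omega_{gp}=g\omega_p$ for all $p\in P_i$ and $g\in G$. One of these forms is nonzero, so all are. Hence $P_i\subset\{p_1,\dots,p_N\}$. This inclusion is automatic when $d_i=1$, so (1) holds.

Still assuming $d_i\ge2$, write $\omega_p=\sum f_s\,du_{s_1}\wedge\dots\wedge du_{s_q}$. This form is fixed by $G_p$, so $f_s\in K(p)\cap M_p$. The point $\mathbf a$ is generic over $M_p$ in the geometrically irreducible variety $A_p$. So $K(p)$ and $M_p$ are linearly disjoint over $\mathbb C(p)$, and $f_s\in\mathbb C(p)=\mathbb C(Z_i)$.

Thus $\omega_p=p^*\widetilde\phi$ for a rational form $\widetilde\phi$ on $Z_i$. By equivariance, $\widetilde\phi$ is the same for all $p\in P_i$. Since $p_j$ is a submersion onto $V_j$, we get $\widetilde\phi|_{V_j}=\phi_j$. This proves (2).

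Finally, suppose that at most two components have degree one, and let $P_i=\{p\}$ with $i\ge1$. For $g\in G^0$, choose $h$ by (T0) with $p'=p_0$. For $r\in R$, the vector $hr-r$ vanishes at $p_0$ and on all orbits of size at least two. It has at most two nonzero components, so it is zero by (3).

Hence $G^0$ acts trivially on $R_p$. By Step 4, $G$ and $G^0$ have the same image in $GL(R)$, so $G$ fixes $\omega_p$. The argument for (2) now proves (3). ∎

## 6. Proofs of Corollaries 3 and 4

**Corollary 3.** Take $X=U_\sigma$ and $A=\bigoplus H^0(L_i)$, and write $a=(l_1,\dots,l_k)$. Let $I$ be the set of transversal common zeros. Let $\pi$ forget the constant coefficients $a_{10},\dots,a_{k0}$.

Affine functions separate points, so the family is separating. The fibres of $\pi$ are transversal to the $A_x$. All the varieties in the hypothesis of Theorem 2 are open subsets of affine spaces. By global generation and Bertini's theorem, $d_i=\overline{Z_i}\cdot L_1\cdots L_k$. Theorem 2 gives everything except the last case.

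Suppose then that $q=k$ and that the trace is rational. We use the reduction to curves described in [F2]. Move $\alpha$ so that the $\phi_j$ are holomorphic and nonzero. Fix $l_2,\dots,l_k$ near their initial values, and write
$$\phi_j=\psi_j\wedge dl_2\wedge\dots\wedge dl_k.$$
Embed the curves $V_j\cap\{l_2=\dots=l_k=0\}$ in projective space by $H^0(L_1)$. Up to sign, the trace of the $\psi_j$ along hyperplanes is the contraction of $\operatorname{Tr}\phi$ with $\partial/\partial a_{20},\dots,\partial/\partial a_{k0}$. It is therefore rational. By [HP], each $\psi_j$ restricts to a rational form on the Zariski closure of its curve.

Let $V_j$ lie on a component $Z$ of degree one, so that $p_j$ is a rational map. The coefficient of $da_{10}\wedge\dots\wedge da_{k0}$ in $p_j^*\phi_j$ is then rational in $a_{10}$. By symmetry it is rational in each $a_{i0}$. By Hurwitz's theorem on separately rational functions, it is rational in all of them jointly.

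With the other coefficients fixed, $(a_{i0})_i\mapsto p_j$ is birational onto $Z$. Indeed, its inverse is obtained by solving the equations $l_i(x)=0$ for the constant coefficients. Hence $\phi_j$ is rational. ∎

**Corollary 4.** Let $A$ be the affine group, let $I=\{(x,\gamma):\gamma^{-1}x\in C_{\rm reg}\}$, and let $\pi$ be the linear part.

For $x\ne x'$, the map $\gamma\mapsto(\gamma^{-1}x,\gamma^{-1}x')$ is a submersion onto the set of pairs of distinct points, with irreducible fibres. So the family is separating and $A_x\cap A_{x'}$ is irreducible. Similarly $A_x$ is irreducible. The intersection $A_x\cap\pi^{-1}(s)$ is transversal and isomorphic to $C_{\rm reg}$.

A general affine image of $C$ meets a given $k$-dimensional variety $Z$ transversally, and their closures do not meet at infinity. By Bézout's theorem, $d_i=\deg Z_i\cdot\deg C\ge2$. Theorem 2 gives one implication, and Galois invariance of the trace gives the other. ∎
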